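\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\1}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Duality and rigidity of exchangeable sequences]
{On duality and the rigidity of infinite exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Newman's theorem that a weakly localized mixture is
determined, among all infinite exchangeable sequences, by the law of three
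coordinates. By the Hahn--Banach theorem, weak localization amounts to the
existence of certain test functions. Inserting these into the third moment
identity and applying the triangle inequality reduces the theorem to a
comparison of indicator variables. No operator identities are needed, and no
latent parameter has to be constructed. We also give short proofs that four
coordinates suffice under completeness and that a spherically symmetric
triple forces rotatability.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_i)_{i=1}^\infty$ be an exchangeable sequence in a Polish space $E$,
and let $\cP(E)$ be the Polish space of Borel probability measures on $E$. De
Finetti's theorem \cite[Theorem~1.1]{kallenberg05} provides a random element
$\eta$ of $\cP(E)$, the \emph{directing measure}, given which the $X_i$ are
iid with law $\eta$. If $\eta$ has law $\Lambda$, then $(X_1,\ldots,X_k)$ is
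distributed according to the \emph{moment measure}
\[
  \cM_k(\Lambda):=\EE[\eta^{\otimes k}].
\]
Following Newman \cite{newman26b}, we call $\Lambda$ \emph{$k$-rigid} if no
other probability measure on $\cP(E)$ has the same $k$th moment measure.

Uniqueness from a few observations has mostly been studied within a
restricted class of competitors. Allman, Matias, and Rhodes \cite{allman09}
and Vandermeulen and Scott \cite{vs19} treat finite mixtures, and Hu and
Schennach \cite{hs08} treat continuous latent variables under injectivity
assumptions. With no restriction on the competitor, Gaussian exchangeable
sequences were shown to be determined by four coordinates in \cite{newman26a}
and by two in \cite{zz26}. Newman \cite{newman26b} then found a general
condition on a mixture, weak localization, that implies $3$-rigidity. His
proof is the only one we know of, and the purpose of this note is to give a
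simpler one.

\subsection{Localization and rigidity}

Fix a second Polish space $Y$, a measurable probability kernel
$P:Y\to\cP(E)$, and $\nu\in\cP(Y)$. The \emph{mixture} $\fG_\nu$ is the law of
$P_y$ when $y$ has law $\nu$. All function spaces below are real. Each
$f\in L^2(\nu)$ defines a finite signed measure on $E$,
\[
  Q_\nu[f]:=\int_Y f(y)P_y\,d\nu(y).
\]
Inequalities between measures are understood setwise. The following two
conditions are taken from \cite[Definitions~1.3 and~1.5]{newman26b}.

\begin{definition}[Weak localization and completeness]
The pair $(\nu,P)$ is weakly localized if $\cB(Y)$ is generated by a countable
$\pi$-system $\cA$ such that
\begin{equation}\label{WL}\tag{WL}
  0\leq Q_\nu[f]\leq Q_\nu[\1_B]
  \quad\Longrightarrow\quad
  \int_{Y\setminus B}f\,d\nu=0
\end{equation}
whenever $B\in\cA$ and $f\in L^2(\nu)$. The pair is complete if $Q_\nu$ is
injective on $L^2(\nu)$.
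\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{newman26b}}]\label{T:three}
If $(\nu,P)$ is weakly localized, then $\fG_\nu$ is $3$-rigid.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.9]{newman26b}}]\label{T:four}
If $(\nu,P)$ is complete, then $\fG_\nu$ is $4$-rigid.
\end{theorem}

\begin{remark}\label{R:parameter}
Both theorems are proved in \cite{newman26b} in an almost sure form: a random
measure $\eta$ with the prescribed moment measure equals $P_A$ for some
$A\sim\nu$ defined on the same probability space. We recover this form in
Lemma~\ref{L:parameter}, as a consequence of rigidity.
\end{remark}

The original proof of Theorem~\ref{T:three} deduces completeness from
\eqref{WL} and uses it to build an isometry $W:L^2(\nu)\to L^2(\PP)$. Third
moments give a compression identity for multiplication operators. That
identity and the adjoint of $W$ allow \eqref{WL} to be applied to a family of
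truncated averages of $\eta$, which shows that $W\1_B$ is an indicator for
$B\in\cA$. This property is then extended to all Borel sets, and $A$ is
assembled from rational level sets through a Borel isomorphism.

We keep two of Newman's ideas. Second moments transfer $L^2$ limits from the
mixture to its competitor, so that our variable $S_B$ below is his $W\1_B$.
Third moments show that it is an indicator by way of the cubic
$S_B^2(1-S_B)$. The new step is to dualize \eqref{WL} before any competitor is
introduced. The resulting test functions bound the \emph{absolute value} of
the cubic in a single inequality, which replaces the adjoint, the compression
identity, and the truncated averages. We then compare laws directly on the
$\pi$-system. This removes the extension to Borel sets and the construction of
$A$, and completeness is never invoked. The test functions are asymptotically
unbiased estimators of $\1_B$; the use of duality to produce unbiased
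estimators goes back to Barankin \cite{barankin49}.

\subsection{An application to spherical symmetry}

A real sequence is \emph{rotatable} if each of its initial blocks has a
spherically symmetric law. By Freedman's theorem
\cite[Theorem~1.31]{kallenberg05}, these sequences are the scale mixtures of
iid centered Gaussian sequences.

\begin{theorem}[{\cite[Theorem~1.18]{newman26b}}]\label{T:spherical}
A real infinite exchangeable sequence is rotatable as soon as its first three
coordinates have a spherically symmetric law.
\end{theorem}

In \cite{newman26b}, localization of the Gaussian scale kernel rests on a
M\"untz--Sz\'asz support theorem, and zero variance is treated separately.
Here we write down the test functions explicitly.

\subsection{Organization of the paper}

Theorem~\ref{T:three} is proved in Subsections~\ref{SS:dual}
and~\ref{SS:three}, which use nothing that comes later. The rest of
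Section~\ref{S:general} covers Theorem~\ref{T:four} and
Remark~\ref{R:parameter}. Section~\ref{S:spherical} is devoted to
Theorem~\ref{T:spherical}.

\section{Rigidity by duality}\label{S:general}

A \emph{test} is a bounded Borel function $h:E\to\R$. We write
$K_h(y):=P_y(h)$, so that $Q_\nu[f](h)=\int_Y fK_h\,d\nu$. If a random
probability measure $\eta$ satisfies
$\EE[\eta^{\otimes k}]=\cM_k(\fG_\nu)$, then
\begin{equation}\label{E:moments}
  \EE[\eta(h_1)\cdots\eta(h_k)]=\int_Y K_{h_1}\cdots K_{h_k}\,d\nu
  \quad\text{for all tests }h_1,\ldots,h_k.
\end{equation}
Setting some of the tests equal to $1$ gives the same identity at lower
orders.

To prove that $\eta$ has law $\fG_\nu$, it suffices to show that
\begin{equation}\label{E:goal}
  \text{for every test $h$, the law of $\eta(h)$ is the law of $K_h$ under
  $\nu$.}
\end{equation}
Indeed, both variables are linear in $h$, so the Cram\'er--Wold theorem then
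matches the joint laws for any finite family of tests, and the maps
$\mu\mapsto\mu(h)$ generate the Borel $\sigma$-field of $\cP(E)$.

\subsection{What weak localization says}\label{SS:dual}

\begin{lemma}\label{L:dual}
Let $B\in\cB(Y)$ satisfy \eqref{WL} for all $f\in L^2(\nu)$. Then there are
tests $h_n$ with
\begin{equation}\label{E:tests}
  K_{h_n}\to\1_B\ \text{ in }L^2(\nu)
  \qquad\text{and}\qquad
  \int_B K_{|1-h_n|}\,d\nu\to0.
\end{equation}
\end{lemma}

\begin{proof}
Put $q:=Q_\nu[\1_B]$. The claim is that $(\1_B,1)$ lies in the closure of the
subspace $\{(K_h,h):h\text{ a test}\}$ of $L^2(\nu)\times L^1(q)$. By the
Hahn--Banach theorem, it is enough to show that $\ell(\1_B,1)=0$ for each
continuous linear functional
\[
  \ell(u,v)=\int_Y fu\,d\nu-\int_E\phi v\,dq,
  \qquad f\in L^2(\nu),\quad\phi\in L^\infty(q),
\]
that vanishes on this subspace. Such vanishing means that $Q_\nu[f]=\phi q$.
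Rescale $\ell$ so that $|\phi|\leq1$. Then
$Q_\nu[\frac12(\1_B+f)]=\frac12(1+\phi)q$ lies between $0$ and $q$, so
\eqref{WL} gives $\int_{Y\setminus B}f\,d\nu=0$. Hence
$\ell(\1_B,1)=\ell(1,1)=\ell(K_1,1)=0$.
\end{proof}

\begin{remark}\label{R:converse}
Conversely, \eqref{E:tests} implies \eqref{WL}. If $0\leq Q_\nu[f]\leq q$,
then
\[
  \Bigl|\int_{Y\setminus B}f\,d\nu\Bigr|
  =\lim_n\bigl|Q_\nu[f](1-h_n)\bigr|\leq\lim_n q(|1-h_n|)=0.
\]
\end{remark}

\subsection{Three observations}\label{SS:three}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Let $\eta$ satisfy \eqref{E:moments} with $k=3$. We may assume that
$Y\in\cA$, since \eqref{WL} is trivial for $B=Y$.

Fix $B\in\cA$ and take the tests $h_n$ of Lemma~\ref{L:dual}. Since
$\|\eta(h)\|_{L^2(\PP)}=\|K_h\|_{L^2(\nu)}$ for every test $h$, the sequence
$\eta(h_n)$ is Cauchy in $L^2(\PP)$. Call its limit $S_B$. The triangle
inequality and \eqref{E:moments} give
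\begin{equation}\label{E:key}
  \EE\bigl[\eta(h_m)^2\,|1-\eta(h_n)|\bigr]
  \leq\EE\bigl[\eta(h_m)^2\,\eta(|1-h_n|)\bigr]
  =\int_Y K_{h_m}^2K_{|1-h_n|}\,d\nu.
\end{equation}
As $m\to\infty$ the squares converge in $L^1$, while the other factors are
fixed and bounded. Thus
\[
  \EE\bigl[S_B^2\,|1-\eta(h_n)|\bigr]\leq\int_B K_{|1-h_n|}\,d\nu
  \xrightarrow[n\to\infty]{}0.
\]
Fatou's lemma, along a subsequence on which $\eta(h_n)\to S_B$ almost surely,
yields $\EE[S_B^2\,|1-S_B|]=0$. So $S_B\in\{0,1\}$ almost surely.

The rest of the proof uses only second moments. Passing to the limit in the
identity of order two gives, for any test $h$, sets in $\cA$, and finitely
many real $c_i$,
\begin{equation}\label{E:second}
  \EE[S_BS_C]=\nu(B\cap C),
  \qquad
  \Bigl\|\eta(h)-\sum_ic_iS_{B_i}\Bigr\|_{L^2(\PP)}
  =\Bigl\|K_h-\sum_ic_i\1_{B_i}\Bigr\|_{L^2(\nu)}.
\end{equation}
The first identity gives $\EE S_B=\EE S_B^2=\nu(B)$ and
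$\EE[S_{B\cap C}(1-S_B)]=0$. Therefore $S_{B\cap C}\leq S_B$, and by symmetry
$S_{B\cap C}\leq S_BS_C$. These two variables have the same mean, so
$S_{B\cap C}=S_BS_C$ almost surely. It follows that
\[
  \EE[S_{B_1}\cdots S_{B_r}]=\nu(B_1\cap\cdots\cap B_r)
  \quad\text{for all }B_1,\ldots,B_r\in\cA.
\]
The bounded variables $\sum_ic_iS_{B_i}$ and $\sum_ic_i\1_{B_i}$ thus have the
same moments, and hence the same law.

The sums $\sum_ic_i\1_{B_i}$ are dense in $L^2(\nu)$, by the
$\pi$--$\lambda$ theorem. Given a test $h$, choose a sequence of them
converging to $K_h$. By \eqref{E:second}, the corresponding sums
$\sum_ic_iS_{B_i}$ converge to $\eta(h)$ in $L^2(\PP)$. Equality in law passes
to the limit, which proves \eqref{E:goal}.
\end{proof}

\subsection{Four observations}

With a fourth moment available, two factors in \eqref{E:moments} can be
merged into one. The device of expanding a squared multiplicative defect
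appears in \cite[Section~2]{newman26a} and, in operator form, in
\cite[Lemma~2.2(c)]{newman26b}. We follow it by an induction on the order, as
in the theory of flat extensions of moment matrices \cite{cf96}.

\begin{proof}[Proof of Theorem~\ref{T:four}]
Let $\eta$ satisfy \eqref{E:moments} with $k=4$. By completeness, no nonzero
$f\in L^2(\nu)$ is orthogonal to all the functions $K_h$, so these form a
dense subspace. Given tests $g$ and $h$, choose tests $u_n$ with
$K_{u_n}\to K_gK_h$ in $L^2(\nu)$. Expanding the squares shows that
\[
  \EE\bigl[(\eta(u_n)-\eta(g)\eta(h))^2\bigr]
  =\int_Y(K_{u_n}-K_gK_h)^2\,d\nu\to0.
\]
If \eqref{E:moments} holds at order $k$, then taking $h_1=u_n$ and letting
$n\to\infty$ gives it at order $k+1$. It therefore holds at every order. The
bounded variables $\eta(h)$ and $K_h$ then have the same moments, and
\eqref{E:goal} follows.
\end{proof}

\subsection{Recovering the parameter}

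Under either hypothesis, $\cB(Y)$ is generated by sets whose indicators are
$L^2(\nu)$ limits of functions $K_h$. This lets us read the parameter off the
measure.

\begin{lemma}\label{L:parameter}
Let $(\nu,P)$ be weakly localized or complete. There is a Borel map
$a:\cP(E)\to Y$ such that, for any $\eta$ with law $\fG_\nu$, the variable
$A:=a(\eta)$ has law $\nu$ and $\eta=P_A$ almost surely.
\end{lemma}

\begin{proof}
Consider the Borel sets $B\subseteq Y$ that agree, up to a $\nu$-null set,
with $\{y:P_y\in D\}$ for some Borel $D\subseteq\cP(E)$. They form a
$\sigma$-field. It contains $B$ whenever $K_{h_n}\to\1_B$ in $L^2(\nu)$: pass
to an almost everywhere convergent subsequence and take
$D=\{\mu:\mu(h_n)\to1\}$. So it is all of $\cB(Y)$.

Write the identity map of $Y$ as a pointwise limit of Borel maps $s_m$ with
finitely many values. Applying the preceding paragraph to their level sets
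gives Borel maps $a_m:\cP(E)\to Y$ with $a_m(P_y)=s_m(y)$ almost everywhere.
Let $a:=\lim_ma_m$ on the Borel set where the limit exists, and let $a$ be
constant elsewhere. Then $a(P_y)=y$ almost everywhere, so $(\eta,a(\eta))$ has
the law of $(P_y,y)$ under $\nu$. Both assertions follow.
\end{proof}

\section{Spherical triples}\label{S:spherical}

In this section $E=\R$, $Y=[0,\infty)$, and $P_v$ is the centered Gaussian law
of variance $v$, with $P_0=\delta_0$. We first exhibit tests satisfying
\eqref{E:tests}. They are modeled on the series in Phragm\'en's inversion
formula for the Laplace transform; see \cite[Section~2.3]{abhn11}.

\begin{lemma}\label{L:gaussian}
For this kernel, $(\nu,P)$ is weakly localized for every
$\nu\in\cP([0,\infty))$.
\end{lemma}

\begin{proof}
The function $\theta(v):=e^{-1/(2v)}$, with $\theta(0):=0$, is strictly
increasing and bounded by $1$. For $k\geq1$ put
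$g_k(x):=|x|(x^2-k)^{-1/2}$ if $x^2>k$, and $g_k(x):=0$ otherwise. Then
$P_v(g_k)=\theta(v)^k$. This is clear for $v=0$, and for $v>0$ it follows from
the substitution $z=\sqrt{x^2-k}$.

Let $B=[0,b)$, where $b>0$ is not an atom of $\nu$, and put
$r(v):=\theta(v)/\theta(b)$. Define
\[
  H_n:=1+\sum_{j\geq1}\frac{(-1)^j}{j!}\,\frac{g_{jn}}{\theta(b)^{jn}}.
\]
At each point only finitely many terms are nonzero. The series of their
absolute values has $P_v$-integral $e^{r(v)^n}-1$, so termwise integration is
allowed and gives
\[
  P_v(H_n)=e^{-r(v)^n},
  \qquad
  P_v(|1-H_n|)\leq e^{r(v)^n}-1.
\]
As $n\to\infty$, the first expression tends boundedly to $\1_B(v)$ for
$v\neq b$, and the second tends boundedly to zero on $B$. So the functions
$H_n$ satisfy \eqref{E:tests}, although they are unbounded. For fixed $n$,
$P_v(|H_n|)$ is bounded in $v$. Dominated convergence therefore gives $N_n$
such that the test $h_n:=H_n\1_{\{|H_n|\leq N_n\}}$ satisfies
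$\int_Y P_v(|H_n-h_n|)^2\,d\nu(v)\leq1/n$. These tests also satisfy
\eqref{E:tests}.

By Remark~\ref{R:converse}, \eqref{WL} holds for $B$. Letting $b$ range over a
countable dense set of non-atoms produces the required $\pi$-system.
\end{proof}

It remains to identify the law of the triple, for which we use the positive
definiteness argument of \cite[Lemma~4.2]{newman26b}. It relies on a classical
representation theorem \cite[Chapter~4]{bcr84}: if $F:[0,\infty)\to\R$ is
bounded and continuous and the kernel $F(s+t)$ is positive semidefinite, then
$F$ is the Laplace transform of a finite positive measure on $[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{T:spherical}]
By symmetry, the characteristic function of $(X_1,X_2,X_3)$ has the form
$F(t_1^2+t_2^2+t_3^2)$, with $F$ real, bounded, and continuous, and $F(0)=1$.
Let $\varphi$ be the characteristic function of the directing measure $\eta$.
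Evaluating at $(\sqrt s,-\sqrt t,0)$ gives
\[
  F(s+t)=\EE\Bigl[\varphi(\sqrt s)\,\overline{\varphi(\sqrt t)}\Bigr],
\]
which is a positive semidefinite kernel. Hence
$F(s)=\int e^{-sv/2}\,d\nu(v)$ for some $\nu\in\cP([0,\infty))$, and the
triple has law $\cM_3(\fG_\nu)$. By Lemma~\ref{L:gaussian} and
Theorem~\ref{T:three}, $\eta$ has law $\fG_\nu$. The sequence is thus a
mixture of iid centered Gaussian sequences, each of which is rotatable.
\end{proof}

\end{document}
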